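\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\allowdisplaybreaks
\title[The kinetic Harnack inequality and curvature]{The kinetic Harnack inequality under a lower curvature bound}
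\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Riemannian manifold, the constant in the parabolic Harnack inequality is controlled by a lower bound for the Ricci curvature. We prove a counterpart for kinetic Fokker--Planck equations on the tangent bundle with measurable coefficients. The Harnack constant depends only on the dimension, on the coefficient bounds (in the optimal way), and on a lower bound for the \emph{sectional} curvature. For nonnegative curvature the inequality holds at all scales and gives two-sided Gaussian bounds of Li--Yau type. In contrast with the parabolic case, a Ricci bound is not sufficient in any dimension $n\ge3$. The proof follows Moser's 1971 scheme and obtains its two ingredients from optimal transport and from superpositions of geodesics.
\end{abstract}

\maketitle
{\centering \textbf{Mathematics Subject Classification.} 35Q84, 35B45, 35H10, 58J35, 53C21.\par}

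\section{The kinetic Harnack inequality on a Riemannian manifold}

Let $M$ be a complete connected Riemannian manifold of dimension $n$ without boundary. We write $(x,v)$ for the points of $TM$ and equip $TM$ with the Liouville measure $\dx x\dx v$. Let $X$ be the generator of the geodesic flow, let $Y=\partial_t+X$, and let $\nabla_v,\dv_v,\Delta_v$ be the Euclidean operators on the fibres $T_xM$. Consider measurable coefficients $A(t,x,v)\in\mathrm{End}(T_xM)$ and $b(t,x,v)\in T_xM$, with $b$ bounded and
\begin{enumerate}
\item[(H1)] $\lambda\abs\xi^2\le\ip{A\xi}{\xi}$,
\item[(H2)] $\abs{A\xi}^2\le\Lambda\ip{A\xi}{\xi}$
\end{enumerate}
for all $\xi\in T_xM$, where $0<\lambda\le\Lambda$. For symmetric $A$ this means that the eigenvalues lie in $[\lambda,\Lambda]$. Our subject is the equation
\begin{equation}\label{eq:kin}
\partial_tf+Xf=\dv_v(A\nabla_vf)+\ip{b}{\nabla_vf}.
\end{equation}
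A weak solution is a distributional solution with $f,\nabla_vf\in L^2_{\rm loc}$. Suprema and infima are essential ones.

Fix $t_0\in\R$, $x_0\in M$, a time $\tau>0$ and a speed $V>0$, and let $r=\tau V$. With $\mathcal B(\sigma)=\{(x,v): d(x,x_0)<\sigma r,\ \abs v<\sigma V\}$, the cylinders we use are
\begin{gather*}
\tilde Q=(t_0,t_0+6\tau)\times\mathcal B(5),\\
Q_-=(t_0+\tau,t_0+2\tau)\times\mathcal B(1),\qquad Q_+=(t_0+4\tau,t_0+5\tau)\times\mathcal B(1).
\end{gather*}
The coefficients enter through the number
\[
\mu=\frac{\Lambda\tau}{V^2}+\frac{V^2}{\lambda\tau}+\frac{\tau}{\lambda}\norm b_{L^\infty(\tilde Q)}^2\ \ge2 .
\]

\begin{theorem}\label{thm:harnack}
Let $k\ge0$ and suppose that the sectional curvature of $M$ is at least $-k/r^2$. There is $C=C(n,k)$ such that every nonnegative weak solution of \eqref{eq:kin} in $\tilde Q$ satisfies
\[
\sup_{Q_-}f\le C^\mu\inf_{Q_+}f .
\]
\end{theorem}

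No upper curvature bound and no lower bound for the volume or the injectivity radius is involved. If the curvature is nonnegative and $b=0$, the choice $V^2=\tau$ gives one constant $C(n,\lambda,\Lambda)$ for all scales and all such manifolds. In Section~\ref{sec:gauss} we deduce a pointwise inequality and Gaussian bounds in the manner of Li and Yau.

Our second result shows that sectional curvature cannot be replaced by Ricci curvature, except for $n\le 2$, where the two agree. Recall that a curvature operator is $2$-positive if the sum of its two smallest eigenvalues is positive.

\begin{theorem}\label{thm:ricci}
Let $\delta\in(0,1)$ and let $\mathsf g_0$ be the round metric on $S^n$. Assume that
\begin{enumerate}
\item[(a)] $n\ge3$ and $\lambda>0$ is small enough in terms of $n$ and $\delta$, or
\item[(b)] $n\ge4$ and $\lambda>0$ is arbitrary.
\end{enumerate}
Then there are smooth metrics $\mathsf g_j$ on $S^n$ with $(1-\delta)\mathsf g_0\le\mathsf g_j\le(1+\delta)\mathsf g_0$ and $\Ric\ge(n-1)/4$, and smooth positive solutions $f_j$ of $Yf=\lambda\Delta_vf$ on $(0,\infty)\times T(S^n,\mathsf g_j)$, such that for $t_0=0$ and $\tau=V=2$
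\[
\sup_{Q_-}f_j\Big/\inf_{Q_+}f_j\to\infty .
\]
In case (a) the curvature operators are $2$-positive.
\end{theorem}

For the heat equation, the Harnack inequality under a Ricci bound is due to Li and Yau \cite{LY}. Saloff-Coste \cite{SC} extended it to measurable coefficients; see also Grigor'yan \cite{Gr}. For \eqref{eq:kin} on $M=\R^n$, local boundedness was proved in \cite{PP}, H\"older continuity in \cite{WZ} and the Harnack inequality in \cite{GIMV}, with quantitative proofs in \cite{GM,GI}. Niebel and Zacher \cite{NZ} recast Moser's argument \cite{Mo} in terms of trajectories, with a view to kinetic and hypoelliptic equations. The closest earlier result is that of Dietert, Mouhot, Niebel and Zacher \cite{DMNZ}, who carried this out on $\R^n$ and obtained the constant $C^\mu$ there.

On manifolds, \eqref{eq:kin} includes the Langevin equation, which is the scalar case of Bismut's hypoelliptic Laplacian \cite{Bi}. Its regularity and positivity are studied by Villani \cite{Vi}, who asks for sharper and more intrinsic estimates. The Euclidean theory can be applied in charts, but the constants then depend on the size of the charts and on the Christoffel symbols. The same kind of dependence arises in the hypoelliptic approach of \cite{DH}. Hypocoercive $L^2$-estimates under a Ricci bound were obtained by Eberle and L\"orler \cite{EL}, building on \cite{AAMN}. We know of no earlier pointwise estimate for \eqref{eq:kin} that is uniform under a one-sided curvature bound. In Cabr\'e's theorem on nondivergence equations \cite{Ca}, sectional curvature plays a role similar to the one it has here.

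We now normalise. Replace $t$ by $(t-t_0)/\tau$, multiply the metric by $r^{-2}$, and replace $v$ by $\tau v$. This turns $\lambda,\Lambda,\abs b$ into $\tau\lambda/V^2,\tau\Lambda/V^2,\tau\abs b/V$ and preserves $\mu$. So, until the end of Section~\ref{sec:log}, we have $t_0=0$, $\tau=V=r=1$, and
\begin{equation}\label{eq:mu}
\abs\xi^2+\abs{A\xi}^2+\ip b\xi^2\le\mu\ip{A\xi}\xi .
\end{equation}
We write $B_\sigma=B_\sigma(x_0)$ and \emph{divide the volume measure of $M$ by $\vol B_5$}. All integrals, norms and measures $\abs{\,\cdot\,}$ refer to this normalisation, so $|\tilde Q|\le C(n)$. The letter $C$ denotes constants that depend only on $n$ and $k$. Since constants may be added to solutions, we assume $\inf f>0$.

For $Q\subset\tilde Q$ let $Q^h$ be the open $h$-neighbourhood of $Q$ for the pseudodistance
\[
\max\{\abs{t-t'},\ d(x,x'),\ \abs{\abs v-\abs{v'}}\}.
\]
In particular we set
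\[
K_-=Q_-^{1/2}=(\tfrac12,\tfrac52)\times\mathcal B(\tfrac32),\qquad K_+=Q_+^{1/2}=(\tfrac72,\tfrac{11}2)\times\mathcal B(\tfrac32).
\]

Theorem~\ref{thm:harnack} rests on three lemmas. The first, an $L^p-L^\infty$ estimate, is the only one that needs sectional curvature. It is proved in Section~\ref{sec:sob}.

\begin{lemma}\label{lem:lp}
Let the sectional curvature be at least $-k$, and let $f$ be a weak solution in $\tilde Q$ with $\inf f>0$. There is $\gamma=\gamma(n)$ such that, for all open $Q$ and $h\in(0,1]$ with $Q^h\subset\tilde Q$ and all $p\ne0$,
\[
\sup_Qf^p\le C\Big(\frac{1+\abs p\mu}{h}\Big)^\gamma\int_{Q^h}f^p .
\]
\end{lemma}

The second controls the level sets of $\log f$. It is proved in Section~\ref{sec:log}.

\begin{lemma}\label{lem:log}
Let $\Ric\ge-(n-1)k$, and let $f$ be a weak solution in $\tilde Q$ with $\inf f>0$. There is $c=c(f)\in\R$ such that for all $s>0$
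\[
\abs{K_-\cap\{\log f>c+s\}}+\abs{K_+\cap\{\log f<c-s\}}\le C(\mu/s)^{1/8}.
\]
\end{lemma}

The third is the lemma of Bombieri and Giusti \cite{BG,Mo}. We repeat its proof to show that any power of $\mu/s$ is enough.

\begin{lemma}\label{lem:bg}
Let $(U_\sigma)_{0\le\sigma\le1/2}$ be an increasing family of measurable sets, and let $C_1\ge1$, $\gamma>0$, $\alpha\in(0,1]$ and $\abs{U_{1/2}}\le C_1$. Suppose that $u>0$ is bounded on $U_{1/2}$ and that
\begin{enumerate}
\item $\sup_{U_\sigma}u^p\le C_1(\sigma'-\sigma)^{-\gamma}\int_{U_{\sigma'}}u^p$ for $\sigma<\sigma'$ and $0<p\le1/\mu$,
\item $\abs{U_{1/2}\cap\{\log u>s\}}\le C_1(\mu/s)^\alpha$ for $s>0$.
\end{enumerate}
Then $\sup_{U_0}u\le e^{C_2\mu}$ with $C_2=C_2(C_1,\gamma,\alpha)$.
\end{lemma}

\begin{proof}
Let $m(\sigma)=\sup_{U_\sigma}(\log u)_+$. Fix $\sigma<\sigma'$ and put $m=m(\sigma')$ and $L=2C_1^2(\sigma'-\sigma)^{-\gamma}$. Suppose that $m>2\mu L^{2/\alpha}$. Then $p=\frac{2\alpha}m\log\frac m{2\mu}$ lies in $(0,1/\mu]$, and splitting at the level $\log u=m/2$ gives
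\[
\int_{U_{\sigma'}}u^p\le C_1e^{pm/2}+C_1(2\mu/m)^\alpha e^{pm}=2C_1e^{pm/2}.
\]
By (1), $m(\sigma)\le\frac m2+\frac1p\log L\le\frac34m$. Hence in every case $m(\sigma)\le\frac34m(\sigma')+2\mu L^{2/\alpha}$. Iterate this along $\sigma_j=(1-\vartheta^j)/2$, where $\vartheta\in(0,1)$ satisfies $\frac34\vartheta^{-2\gamma/\alpha}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Take $c$ from Lemma~\ref{lem:log}. By Lemma~\ref{lem:lp} with $p=2$, the function $f$ is bounded on $K_-$, and $1/f$ is bounded by assumption. Lemmas~\ref{lem:lp} and~\ref{lem:log} therefore verify the hypotheses of Lemma~\ref{lem:bg} for $u=e^{-c}f$ on the sets $Q_-^\sigma$ and for $u=e^c/f$ on the sets $Q_+^\sigma$, where $Q_\pm^0=Q_\pm$. Thus $\sup_{Q_-}f\le e^{c+C\mu}$ and $\inf_{Q_+}f\ge e^{c-C\mu}$.
\end{proof}

\section{Using optimal transport to prove the $L^p-L^\infty$ estimate}\label{sec:sob}

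On $\R^n$ the gain of integrability comes from the fundamental solution, from averaging lemmas or from kinetic trajectories. All three use the Galilean structure. We use instead that the velocity moments of a nonnegative function form a positive semidefinite tensor on the Riemannian product
\[
N=\R\times M,
\]
and that the equation controls the divergence of this tensor. Write $\hat v=(1,v)\in TN$. The integral curves of $Y$ project to the geodesics of $N$ with tangent $\hat v$.

The next lemma is a local form of Serre's inequality \cite{Se}, and we follow his transport proof. Global forms on noncompact manifolds of nonnegative sectional curvature, with constants involving the asymptotic volume ratio, are in \cite{Wa,WYZ}.

\begin{lemma}\label{lem:serre}
Let the sectional curvature be at least $-k$ and let $\Omega=(0,6)\times B_5$. Let $T\in L^1$ be a symmetric positive semidefinite $2$-tensor field on $N$ with compact support in $\Omega$ and $\Div T\in L^1$. Then
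\[
\Big(\int(\det T)^{1/n}\Big)^{n/(n+1)}\le C\int\big(\tr T+\abs{\Div T}\big).
\]
\end{lemma}

\begin{proof}
A partition of unity and mollification in charts preserve positivity and approximate $T$ and $\Div T$ in $L^1$. By Fatou's lemma we may thus take $T$ smooth. Put $\varrho=(\det T)^{1/n}$ and $m=\int\varrho$, and assume $m>0$. Note that $\abs\Omega=6$ and $\operatorname{diam}\Omega\le12$.

We transport $\varrho/m$ optimally to the uniform probability measure on $\Omega$. The following facts are from \cite{Mc} and \cite[Theorems 3.2 and 4.2, Proposition 4.1]{CMS}. The optimal map is $y(z)=\exp_z(-\nabla\phi(z))\in\bar\Omega$, where $\phi$ is Lipschitz and locally semiconcave on $\Omega$, and $\abs{\nabla\phi}=d(z,y(z))$. For almost every $z\in\Omega$ the pointwise Hessian of $\phi$ exists, $y(z)$ is not a cut point of $z$, and
\[
\mathcal H-\Hess\phi\ge0,\qquad\text{where }\mathcal H=\Hess_z\tfrac12d(\cdot,y(z))^2 .
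\]
Almost everywhere on $\{\varrho>0\}$ one has
\[
6\varrho/m=\det\big((\mathrm d\exp_z)_{-\nabla\phi}\big)\,\det(\mathcal H-\Hess\phi).
\]

The sectional curvature of $N$ is at least $-k$. By volume comparison the first determinant is at most $C$. By Hessian comparison, $\mathcal H\le a\,\Id$ with $a=a(k)$. So $P=a\,\Id-\Hess\phi$ satisfies $P\ge0$ and $\det P\ge\varrho/(Cm)$ almost everywhere in $\Omega$. The inequality of arithmetic and geometric means gives
\[
\tr(TP)\ge(n+1)(\det T\det P)^{1/(n+1)}\ge C^{-1}\varrho\,m^{-1/(n+1)} .
\]
The singular part of the distributional Hessian of $\phi$ is nonpositive, and $T\ge0$. Therefore
\[
\int\tr(TP)\le a\int\tr T+\int\ip{\Div T}{\nabla\phi}\le a\int\tr T+12\int\abs{\Div T}.\qedhere
\]
\end{proof}

The Fisher information in $v$ keeps the moment tensor from degenerating. This gives a kinetic Sobolev inequality.

\begin{lemma}\label{lem:sob}
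Let the sectional curvature be at least $-k$ and let $\kappa=1+\frac2{5n}$. Let $F,G,H\in L^1$ have compact support in $\tilde Q$, with $F\ge0$, $\nabla_v\sqrt F\in L^2$ and $YF=\dv_vG+H$. Then
\[
\norm F_\kappa\le C\mathcal E,\qquad\mathcal E=\norm F_1+\|\nabla_v\sqrt F\|_2^2+\norm G_1+\norm H_1 .
\]
\end{lemma}

\begin{proof}
Define on $N$
\[
\rho=\int F\dx v,\qquad I=\int|\nabla_v\sqrt F|^2\dx v,\qquad T=\int\hat v\otimes\hat v\,F\dx v .
\]
For a smooth vector field $Z=(\psi,J)$ on $N$ we have $Y\ip Z{\hat v}=\ip{\nabla_{\hat v}Z}{\hat v}$ and $\nabla_v\ip Z{\hat v}=J$. Testing the equation with $\ip Z{\hat v}$ yields
\[
\int_N\ip T{\nabla Z}=\int\big(\ip GJ-H\ip Z{\hat v}\big).
\]
Hence $\norm{\Div T}_1\le C\mathcal E$, and Lemma~\ref{lem:serre} gives $\int(\det T)^{1/n}\le C\mathcal E^{1+1/n}$.

Fix $(t,x)$ with $\rho>0$. Let $u=\rho^{-1}\int vF\dx v$ and $\Sigma=\int(v-u)\otimes(v-u)F\dx v$. For a unit vector $e$ the Cram\'er--Rao argument gives
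\[
\rho=-2\int\ip{v-u}e\sqrt F\,\partial_e\sqrt F\dx v\le2\ip{\Sigma e}e^{1/2}I^{1/2}.
\]
Thus $\det T=\rho\det\Sigma\ge\rho^{2n+1}(4I)^{-n}$. The Gagliardo--Nirenberg inequality for $\sqrt F$ on $T_xM$ now shows that
\[
\int F^\kappa\dx v\le C\big(\rho^{2+1/n}\big)^{2/5}I^{1/5}\le C\big((\det T)^{1/n}\big)^{2/5}I^{3/5}.
\]
Integrating over $N$ and using H\"older's inequality, we get $\int F^\kappa\le C\mathcal E^{\frac25(1+\frac1n)+\frac35}=C\mathcal E^\kappa$.
\end{proof}

Next we record an energy estimate, which is also used in Section~\ref{sec:log}. Let $\beta>0$ be a $C^2$ function on $[\inf f,\infty)$ whose second derivative is bounded and does not change sign. Then $F=\beta(f)$ satisfies
\begin{equation}\label{eq:chain}
YF=\dv_v(A\nabla_vF)+\ip b{\nabla_vF}-\beta''(f)\ip{A\nabla_vf}{\nabla_vf}.
\end{equation}
Indeed, in a chart \eqref{eq:kin} has the form $(\partial_t+v\cdot\nabla_x)f=\dv_vS+H$ with $S,H\in L^2_{\rm loc}$, the Christoffel terms being part of $H$. Mollification in $(t,x)$ commutes with $\partial_t+v\cdot\nabla_x$ and $\partial_v$ and produces functions in $H^1_{\rm loc}$. The chain rule holds for these, and every term converges in the sense of distributions.

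Put
\[
e=\abs{\beta''(f)}\ip{A\nabla_vf}{\nabla_vf},\qquad\mathcal D=\abs{\nabla_vF}^2+\abs{A\nabla_vF}^2+\ip b{\nabla_vF}^2 .
\]
If $Q^h\subset\tilde Q$, let $\varphi=(1-\frac2h\operatorname{dist}(\cdot,Q))_+$, where dist refers to the pseudodistance above. Since $\abs v$ is constant along the geodesic flow, $\abs{Y\varphi}+\abs{\nabla_v\varphi}\le C/h$. By \eqref{eq:chain},
\begin{equation}\label{eq:loc}
Y(\varphi^2F)=\dv_v(\varphi^2A\nabla_vF)+H_0\pm\varphi^2e,\qquad\abs{H_0}\le\frac Ch\big(F+\varphi\mathcal D^{1/2}\big)1_{Q^h},
\end{equation}
where $H_0=FY\varphi^2-\ip{A\nabla_vF}{\nabla_v\varphi^2}+\varphi^2\ip b{\nabla_vF}$. Integration gives
\begin{equation}\label{eq:energy}
E:=\int\varphi^2e\le\frac Ch\int_{Q^h}\big(F+\varphi\mathcal D^{1/2}\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:lp}]
Suppose in addition that $\beta'^2\le q\beta\abs{\beta''}$, and let $m=\int_{Q^h}F$. By \eqref{eq:mu} we have $\mathcal D\le q\mu Fe$, so $\int\varphi\mathcal D^{1/2}\le(q\mu mE)^{1/2}$. Then \eqref{eq:energy} gives $E\le Ch^{-2}(1+q\mu)m$. Moreover,
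\[
\|\nabla_v(\varphi\sqrt F)\|_2^2\le Ch^{-2}m+q\mu E .
\]
Lemma~\ref{lem:sob} applied to \eqref{eq:loc} therefore yields
\begin{equation}\label{eq:step}
\norm F_{L^\kappa(Q)}\le Ch^{-2}(1+q\mu)^2\norm F_{L^1(Q^h)}.
\end{equation}

For $p\le2$, $p\ne0,1$, we may take $\beta(s)=s^p$ and $q=\abs p/\abs{p-1}$. For $p>2$ we take $\beta=\Gamma^2$, where $\Gamma\le s^{p/2}$ is convex, increasing and $C^2$, equals $s^{p/2}$ for $s\le L$, and is affine for $s\ge2L$. Here $q=2$ is admissible, and we let $L\to\infty$. So \eqref{eq:step} holds for $F=f^p$ with $q\le C\abs p$ whenever $p\neq0$ and $\abs{p-1}\ge1-\kappa^{-1/2}$.

Let $p<0$, or $p=\kappa^{i+1/2}$ with $i\in\mathbb Z$. Then all the exponents $p_j=\kappa^jp$ are admissible. With $Q_j=Q^{2^{-j}h}$ we obtain
\[
\norm{f^{p_j}}_{L^\kappa(Q_{j+1})}\le C(2\kappa)^{2j}\Big(\frac{1+\abs p\mu}h\Big)^2\norm{f^{p_j}}_{L^1(Q_j)}.
\]
Raise this to the power $\kappa^{-j}$ and iterate. The claim follows with the exponent $2\sum_j\kappa^{-j}=5n+2$.

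For any other $p>0$, choose $p'=\kappa^{i+1/2}\in(p/\kappa,p]$. Raising the estimate for $p'$ to the power $p/p'$ and using H\"older's inequality gives the claim with $\gamma=\kappa(5n+2)$.
\end{proof}

\section{Using geodesics to prove a weak estimate for the logarithm}\label{sec:log}

As in \cite{NZ}, we compare values at an earlier and a later point by following a trajectory. Our trajectories are the minimising geodesics of $N$. Because of the cut locus they cannot be differentiated with respect to their endpoints. We therefore superpose them into one vector field and smooth that field by the heat flow. Testing with $H^1$ vector fields, controlled through Bochner's formula, is the method of \cite{AAMN,EL}. For supersolutions the test function must also be nonnegative, which confines the field to a cone.

Throughout this section $\Ric\ge-(n-1)k$ on $M$, and hence on $N$. Let $P_\sigma$ be the heat semigroup of $N$ and $\vec P_\sigma$ the Hodge heat semigroup on vector fields, identified with $1$-forms. We use the following standard facts for $0<\sigma\le1$; see \cite{Ba,BGL,Hs}.
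\begin{enumerate}
\item[(P1)] $|\vec P_\sigma W|\le e^{C\sigma}P_\sigma\abs W$, and $\dv\vec P_\sigma W=P_\sigma\dv W$ if $W,\dv W\in L^2$.
\item[(P2)] $\norm{\nabla P_\sigma u}_p\le C\sigma^{-1/2}\norm u_p$ for $p=2,\infty$, and $P_\sigma(d(z,\cdot)^2)(z)\le C\sigma$.
\item[(P3)] $\norm{\nabla W}_2^2\le\norm{\mathrm dW}_2^2+\norm{\dv W}_2^2+C\norm W_2^2$. By the spectral theorem this implies $\|\nabla\vec P_\sigma W\|_2\le C\sigma^{-1/2}\norm W_2$.
\end{enumerate}
Let $D=(\frac14,\frac{23}4)\times B_4$ and $Q'=\{(t,x,v):(t,x)\in D,\ \abs v<4\}$. The main step is a one-sided Poincar\'e inequality.

\begin{lemma}\label{lem:poinc}
Let $0\le w\le1$ satisfy $Yw\ge\dv_vS+H$ in $Q'$, and suppose that $\norm{\nabla_vw}_2+\norm S_2+\norm H_2\le\epsilon$, with norms taken over $Q'$. Then
\[
\int_{K_-}\int_{K_+}\big(w(z)-w(z')\big)_+\dx z'\dx z\le C\sqrt\epsilon .
\]
\end{lemma}

\begin{proof}
We may assume $0<\epsilon\le1$. Let $\bar w(t,x)$ be the mean of $w$ over $\abs v<4$. The Poincar\'e inequality in the fibres gives $\norm{w-\bar w}_{L^2(Q')}\le C\epsilon$. With $D_-=(\frac12,\frac52)\times B_{3/2}$ and $D_+=(\frac72,\frac{11}2)\times B_{3/2}$, it thus suffices to show
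\begin{equation}\label{eq:goal}
\mathcal J:=\int_{D_-}\int_{D_+}\big(\bar w(p)-\bar w(q)\big)_+\dx q\dx p\le C\sqrt\epsilon .
\end{equation}
Fix a Lipschitz function $0\le\zeta\le1$ with compact support in $D$, equal to $1$ on $[\frac13,\frac{17}3]\times B_{7/2}$, with $\abs{\nabla\zeta}\le C$. Call a vector field $Z=(\psi,J)$ on $N$ \emph{admissible} if $\abs J\le3\psi$.

\emph{Step 1: test functions.} Let $Z\in H^1(D)\cap L^\infty(D)$ be admissible with $\inf\psi>0$. Let $\chi$ be a smooth radial probability density on $\R^n$ with compact support in the open unit ball, and put
\[
\phi=\zeta\psi\,\chi(v-J/\psi).
\]
This is a nonnegative $H^1$ function with compact support in $Q'$. Since $\int\hat v\phi\dx v=\zeta Z$, we have $\int Y\phi\dx v=\dv(\zeta Z)$. The velocity is parallel along the geodesic flow, so
\[
Y\abs{v-J/\psi}^2=-2\ip{v-J/\psi}{\nabla_{\hat v}(J/\psi)} .
\]
Together with $\psi\abs{\nabla(J/\psi)}\le C\abs{\nabla Z}$, this gives $\phi+\abs{\nabla_v\phi}+\abs{Y\phi}\le C(\abs Z+\abs{\nabla Z})$. Testing the inequality for $w$ with $\phi$ yields $\int wY\phi\le\int(\ip S{\nabla_v\phi}-H\phi)$. Replacing $w$ by $\bar w$, we conclude that
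\begin{equation}\label{eq:test}
\int_D\bar w\,\dv(\zeta Z)\le C\epsilon\norm Z_{H^1(D)}.
\end{equation}

\emph{Step 2: superposition of geodesics.} Let $\pi(p,q)$ be the indicator function of $\{\bar w(p)>\bar w(q)\}$ in $D_-\times D_+$. For almost every pair there is a unique minimising geodesic $\gamma_{pq}\colon[0,1]\to N$ from $p$ to $q$. Its time component increases by at least $1$, and its projection to $M$ has length at most $3$. So $\dot\gamma_{pq}$ is admissible and bounded, and $\gamma_{pq}$ stays in $[\frac12,\frac{11}2]\times B_3$. The segment inequality of Cheeger and Colding \cite[Theorem 2.11]{CC} states that for $u\ge0$
\[
\int_{D_-}\int_{D_+}\int_0^1u(\gamma_{pq}(s))\dx s\dx q\dx p\le C(\abs{D_-}+\abs{D_+})\int_Nu .
\]
Hence the formula
\[
\int_N\ip{Z_0}W=\int_{D_-}\int_{D_+}\pi(p,q)\int_0^1\ip{W(\gamma_{pq}(s))}{\dot\gamma_{pq}(s)}\dx s\dx q\dx p
\]
defines a vector field $Z_0=(\psi_0,J_0)$ with $\norm{Z_0}_\infty\le C$, supported in $[\frac12,\frac{11}2]\times\bar B_3$. It is admissible because the admissible vectors form a closed convex cone. Taking $W=\nabla u$, we find that
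\[
g:=\dv Z_0=1_{D_-}\int_{D_+}\pi(\cdot,q)\dx q-1_{D_+}\int_{D_-}\pi(p,\cdot)\dx p .
\]
In particular $\norm g_\infty+\norm g_2+\norm{Z_0}_2\le C$ and $\mathcal J=\int\bar wg$.

\emph{Step 3: smoothing.} For $\sigma\in(0,1]$ and a constant $C_0$ put
\[
Z=\vec P_\sigma Z_0+Z_1+C_0\sqrt\sigma\,\partial_t,\qquad Z_1=-\int_0^\sigma\nabla P_sg\dx s .
\]
We have $\dv Z_1=g-P_\sigma g$, so $\dv Z=g$ by (P1). By (P2), $\norm{Z_1}_\infty+\norm{Z_1}_2\le C\sqrt\sigma$.

The field $\partial_t$ is parallel, so $\vec P_\sigma$ respects the splitting of $TN$. Thus $\vec P_\sigma Z_0=(P_\sigma\psi_0,\vec P_\sigma J_0)$, and (P1) gives $|\vec P_\sigma J_0|\le3P_\sigma\psi_0+C\sigma$. We can therefore choose $C_0=C_0(n,k)$ so that $Z$ is admissible with time component at least $\sqrt\sigma$.

Next, $Z$ is bounded by $C$. Since $\mathrm dZ_1=0$, (P3) gives $\norm{\nabla Z_1}_2\le C$, and hence $\norm Z_{H^1(D)}\le C\sigma^{-1/2}$. Finally, the set $\{\nabla\zeta\ne0\}$ has distance at least $1/6$ from the support of $Z_0$. By (P1), (P2) and Chebyshev's inequality, $|\vec P_\sigma Z_0|\le C\sigma$ on this set, and so $\abs Z\le C\sqrt\sigma$ there.

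As $\zeta=1$ on the support of $g$, the estimate \eqref{eq:test} now yields
\[
\mathcal J=\int\bar w\,\dv(\zeta Z)-\int\bar w\ip{\nabla\zeta}Z\le C\epsilon\sigma^{-1/2}+C\sqrt\sigma .
\]
The choice $\sigma=\epsilon$ proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:log}]
Let $a\in\R$ and $s\ge\mu\ge2$. The function $\Theta(y)=(1+e^{-y/s})^{-1}$ satisfies $0<\Theta'\le1/(4s)$ and $\abs{\Theta''}\le\Theta'/2$. Consequently $\beta(f)=\Theta(\log f-a)$ is concave in $f$, with $\beta'^2\le\abs{\beta''}/(2s)$.

For $w=\beta(f)\in(0,1)$, the inequality \eqref{eq:mu} gives $\mathcal D\le\frac\mu{2s}e$. From \eqref{eq:energy} with $Q=Q'$ and $h=1/4$ we get $E\le C(1+E^{1/2})$. Hence $E\le C$ and $\int_{Q'}\mathcal D\le C\mu/s$. By \eqref{eq:chain} and concavity, Lemma~\ref{lem:poinc} applies with $S=A\nabla_vw$, $H=\ip b{\nabla_vw}$ and $\epsilon=C(\mu/s)^{1/2}$.

Write $m_-(a)=\abs{K_-\cap\{\log f>a\}}$ and $m_+(a)=\abs{K_+\cap\{\log f<a\}}$. Since $\Theta(s)-\Theta(0)\ge1/5$, we obtain
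\begin{equation}\label{eq:prod}
m_-(a+s)\,m_+(a)\le C(\mu/s)^{1/4}.
\end{equation}
For $0<s<\mu$ this inequality is trivial.

The function $m_+-m_-$ is nondecreasing, negative near $-\infty$ and positive near $+\infty$. So there is $c$ with $m_-\le m_+$ on $(c,\infty)$ and $m_+\le m_-$ on $(-\infty,c)$. By monotonicity,
\[
m_-(c+2s)^2\le m_-(c+2s)\,m_+(c+s),\qquad m_+(c-2s)^2\le m_-(c-s)\,m_+(c-2s).
\]
Both products are bounded by \eqref{eq:prod}, which proves the lemma.
\end{proof}

\section{Gaussian bounds}\label{sec:gauss}

In this section $M$ has nonnegative sectional curvature, $b=0$, and measures are no longer normalised. Theorem~\ref{thm:harnack} reaches large velocities at the cost of a large $\mu$. Because the logarithm of the Harnack constant is linear in $\mu$, this cost is Gaussian.

\begin{corollary}\label{cor:ly}
Let $f\ge0$ be a continuous weak solution of \eqref{eq:kin} on $(0,\infty)\times TM$. Then, for $0<t<s\le3t$ and $(x,v),(y,w)\in TM$,
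\[
f(t,x,v)\le f(s,y,w)\exp\bigg(C\sqrt{\frac\Lambda\lambda}+\frac C\lambda\Big(\frac{\abs v^2+\abs w^2}{s-t}+\frac{d(x,y)^2}{(s-t)^3}\Big)\bigg),\qquad C=C(n).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:harnack} with $x_0=x$, $\tau=(s-t)/3$, $t_0=t-\frac32\tau\ge0$ and
\[
V^2=\sqrt{\lambda\Lambda}\,\tau+\abs v^2+\abs w^2+d(x,y)^2/\tau^2 .
\]
Then $(t,x,v)\in Q_-$ and $(s,y,w)\in Q_+$, and $\mu$ is bounded by the stated exponent.
\end{proof}

Let $(x_t,v_t)$ be the Kolmogorov diffusion on $TM$, which has generator $X+\Delta_v$. It satisfies $\dot x_t=v_t$, and $\abs{v_t}$ is the norm of a Euclidean Brownian motion, so it does not explode. By H\"ormander's theorem \cite{Ho} it has a smooth transition density $p_t(x_0,v_0;x,v)$, which solves $Yp=\Delta_vp$ in $(t,x,v)$.

\begin{corollary}\label{cor:gauss}
There is $C=C(n)$ such that, for all $t>0$, $\abs{v_0}\le\sqrt t$ and $(x,v)\in TM$,
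\[
\frac{C^{-1}e^{-C\Psi}}{t^{n/2}\vol B_{t^{3/2}}(x_0)}\le p_t(x_0,v_0;x,v)\le\frac{Ce^{-\Psi/C}}{t^{n/2}\vol B_{t^{3/2}}(x_0)},\qquad\Psi=\frac{\abs v^2}t+\frac{d(x_0,x)^2}{t^3}.
\]
\end{corollary}

\begin{proof}
By rescaling we take $t=1$. For $R>0$ we have
\begin{equation}\label{eq:tail}
\mathbb P\Big(\sup_{s\le2}\abs{v_s}\ge R\Big)\le Ce^{-R^2/C}.
\end{equation}
Hence, for some $R_0=R_0(n)$, the process lies at time $1/2$ in $\{d(x_0,y)<R_0,\ \abs w<R_0\}$ with probability at least $1/2$. By the Bishop--Gromov inequality this set has measure at most $C\vol B_1(x_0)$. So it contains a point where $p_{1/2}\ge1/(C\vol B_1(x_0))$, and Corollary~\ref{cor:ly} gives the lower bound.

For the upper bound let $R=\max\{1,\abs v,d(x_0,x)\}$. Take $t_0=0$, $\tau=1/3$ and $V=3R$, so that $r=R$ and $\mu\le CR^2$. After normalising, apply Lemma~\ref{lem:lp} with exponent $1$ and $h=1/12$ to the $h$-neighbourhood of the point $(1,x,v)$. In the original variables this reads
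\begin{gather*}
p_1(x_0,v_0;x,v)\le\frac{CR^{2\gamma}}{\vol B_1(x_0)}\int_Up_s(x_0,v_0;y,w)\dx s\dx y\dx w,\\
U=\{\abs{s-1}<\tfrac1{18},\ d(x,y)<\tfrac R6,\ \abs{\abs w-\abs v}<\tfrac R2\}.
\end{gather*}
If $R>1$, then $R=\abs v$ or $R=d(x_0,x)$. In both cases a path that meets $U$ has speed at least $R/2$ at some time in $[0,2]$. By \eqref{eq:tail} the integral is at most $Ce^{-R^2/C}$, and this is also true for $R=1$.
\end{proof}

\section{Positive Ricci curvature}\label{sec:ricci}

We construct a thin tube around a closed geodesic that traps nearby geodesics. Mass placed in the tube leaves it too slowly for a uniform Harnack inequality to hold. In this section $r$ is a coordinate, measures are not normalised, and $C$ and the constants implicit in $\asymp$ depend only on $n$.

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
\emph{Step 1: the metrics.} Let $\ell=1$ in case (a) and $\ell=2$ in case (b), so that $\ell\le n-2$. For small $\epsilon>0$ put
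\[
\omega(r)=\frac1{\log(1/\epsilon)\,(r^2+\epsilon^2)}\quad(\ell=1),\qquad\omega(r)=\frac\epsilon{(r^2+\epsilon^2)^{3/2}}\quad(\ell=2).
\]
In both cases $\omega$ is smooth and even, $\omega$ decreases and $r^{\ell+1}\omega$ increases for $r>0$, and $\int_0^{1/2}r\omega\dx r\le1$. Moreover $\omega$ is bounded in $C^1([\frac14,\frac12])$ uniformly in $\epsilon$.

Fix a smooth cutoff $0\le\chi\le1$ that equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\frac\pi2]$. Let $\nu>0$ be small in terms of $n$ and $\delta$, and define
\begin{align*}
a&=\sin r-\nu\chi u_1,& u_1''&=64\,r\omega,& u_1(0)&=u_1'(0)=0,\\
h&=\cos r+\nu\chi u_2,& u_2'&=-r^{\ell+1}\omega/a^\ell,& u_2(\tfrac12)&=0 .
\end{align*}
On $[0,\frac12]$ we have $0\le u_1'\le64$, hence $r/2\le a\le\sin r$, and hence $0\le u_2\le4$. Near $r=0$ the function $a$ is odd with $a'(0)=1$, and $h$ is even. For $r\ge\frac12$ they equal $\sin r$ and $\cos r$. Therefore
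\[
\mathsf g=\mathrm dr^2+a^2\mathsf g_{S^{n-2}}+h^2\mathrm d\theta^2,\qquad0\le r\le\pi/2,
\]
is a smooth metric on $S^n$, and $(1-C\nu)\mathsf g_0\le\mathsf g\le(1+C\nu)\mathsf g_0$.

\emph{Step 2: curvature.} The curvature operator of a doubly warped product has the eigenvalues \cite[Chapter 4]{Pe}
\[
s_1=-\frac{h''}h,\qquad s_2=-\frac{a'h'}{ah},\qquad s_3=-\frac{a''}a,\qquad s_4=\frac{1-a'^2}{a^2}.
\]
Here $s_1$ has multiplicity one, and $s_4$ is absent if $n=3$. For $r\ge\frac14$ they all equal $1+O(\nu)$, uniformly in $\epsilon$. For $r\le\frac14$ we have $\frac12\le a'\le1$ and $\frac12\le h\le2$. Since $(a^\ell u_2')'\le0$,
\[
u_2''\le-\ell\frac{a'}au_2'\le\ell\,2^{\ell+1}\omega\le16\,\omega .
\]
Since $\omega$ decreases, $u_1'\ge32r^2\omega$. It follows that
\begin{gather*}
s_1\ge\tfrac14-32\nu\omega,\qquad s_2\ge\frac{a'\sin r}{ah}\ge\tfrac14,\qquad s_3\ge1+64\nu\omega,\qquad s_4\ge\frac{1-a'}{r^2}\ge\tfrac14+32\nu\omega,\\
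h(s_1+\ell s_2)=\cos r+\ell\frac{a'}a\sin r-\nu a^{-\ell}(a^\ell u_2')'\ge\cos r+\frac\ell2 .
\end{gather*}
Thus $s_i\ge\frac14$ and $s_1+\ell s_i\ge\frac{\ell+1}4$ for $i=2,3,4$. So any $\ell+1$ eigenvalues, counted with multiplicity, have sum at least $\frac{\ell+1}4$. As $\ell+1\le n-1$, this gives $\Ric\ge\frac{n-1}4$. For $\ell=1$ it also says that the curvature operator is $2$-positive.

\emph{Step 3: a localised first integral.} Let $\eta=\nu\epsilon^2\omega(0)$, that is,
\[
\eta=\nu/\log(1/\epsilon)\quad(\ell=1),\qquad\eta=\nu\quad(\ell=2).
\]
Take $\epsilon$ so small that $\eta\ge\epsilon^2$. Then $-h'\asymp\eta r/\epsilon^2$ on $[0,\epsilon]$. The function $h$ decreases on $[0,\frac14]$, and $h\le\cos\frac14+4\nu<h(\epsilon)$ for $r\ge\frac14$. So $m=h^2-h(\epsilon)^2$ is positive exactly for $r<\epsilon$, where $m\asymp\eta(1-r^2/\epsilon^2)$.

The field $\partial_\theta$ is Killing and has length $h$. Hence the function
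\[
\phi=\big(2\ip v{\partial_\theta}-\abs v^2-h(\epsilon)^2\big)_+=\big(m-\abs{v-\partial_\theta}^2\big)_+
\]
satisfies $X\phi=0$. Its support lies in $\{r\le\epsilon,\ \abs v<2\}$ and has measure at most $C\epsilon^{n-1}$. On each fibre $\int\phi^2\dx v\asymp m_+^{2+n/2}$ and $\int\abs{\nabla_v\phi}^2\dx v\asymp m_+^{1+n/2}$. The tubes $\{r<\epsilon\}$ and $\{r<\epsilon/2\}$ have comparable volumes, so
\begin{equation}\label{eq:ray}
\int\abs{\nabla_v\phi}^2\le\frac C\eta\int\phi^2 .
\end{equation}

\emph{Step 4: the solutions.} Choose $u_0\in C_c^\infty(TS^n;[0,1])$ with $u_0=1$ on $\supp\phi$ and $\int u_0\le C\epsilon^{n-1}$. Let $u$ be its evolution under the Markov semigroup generated by $-X+\lambda\Delta_v$. This function is continuous for $t\ge0$ and smooth for $t>0$, and its integral is conserved. Put $f=u+\epsilon^{n-1}$.

The diameter of $\mathsf g$ is less than $4=\tau V$, so $\mathcal B(1)=\{\abs v<2\}$. Conservation of mass gives $\inf_{Q_+}f\le C\epsilon^{n-1}$. On the other hand, since $X\phi=0$,
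\[
\frac{\mathrm d}{\mathrm dt}\int\phi^2\log f=\lambda\int\big(\phi^2\abs{\nabla_v\log f}^2-2\phi\ip{\nabla_v\phi}{\nabla_v\log f}\big)\ge-\lambda\int\abs{\nabla_v\phi}^2 .
\]
At $t=0$ the integral $\int\phi^2\log f$ is nonnegative. By \eqref{eq:ray}, there is a point of $\supp\phi$ where $f\ge e^{-C\lambda/\eta}$ at time $t=3$. Therefore
\[
\sup_{Q_-}f\Big/\inf_{Q_+}f\ge C^{-1}\epsilon^{-(n-1)}e^{-C\lambda/\eta}.
\]
In case (b) the number $\eta$ does not depend on $\epsilon$. In case (a) the right-hand side equals $C^{-1}\epsilon^{-(n-1)+C\lambda/\nu}$, and we require $\lambda\le\nu/C$. In both cases it tends to infinity as $\epsilon\to0$.
\end{proof}

\section{Further comments}

As in \cite{Mo,DMNZ}, the exponential dependence on $\Lambda+1/\lambda$ cannot be improved. Take $M=\R^n$, $t_0=0$ and $\tau=V=1$. The solutions $\exp(\frac{v_1}{2\lambda}+\frac t{4\lambda})$ for $A=\lambda\,\Id$ and $e^{-\Lambda t/16}\cos(v_1/4)$ for $A=\Lambda\,\Id$ have Harnack quotients at least $e^{1/(2\lambda)}$ and $e^{\Lambda/4}$.

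Theorem~\ref{thm:harnack} is not accompanied by a uniform H\"older estimate in the Sasaki metric. On the $2$-sphere of radius $\epsilon$, let $\xi$ be a Killing field of maximal length $1$. Then $f=\ip{\xi(x)}v$ solves $Yf=\Delta_vf$, and $\abs f\le\abs v$. Yet $f$ takes the values $1$ and $-1$ at two unit vectors that are parallel along a meridian of length $\pi\epsilon$. This is why Moser's 1971 scheme suits the problem. The lemma of Bombieri and Giusti needs the logarithmic estimate on a single pair of cylinders centred on the zero section. Proofs based on oscillation decay or on covering lemmas need estimates on small cylinders around every velocity.

Our intermediate exponents are weaker than the Euclidean ones. On $\R^n$ one has $1+\frac1{2n}$ in Lemma~\ref{lem:sob} and the power $1$ in Lemma~\ref{lem:log}; see \cite{DMNZ}. We do not know whether these values persist under a lower curvature bound. For the Langevin equation, where $A=\Id$ and $b=-v$, the choice $V^2=\tau$ gives $\mu\le2+25\tau^2$. The theorem is thus uniform up to the relaxation time of the velocity, and we make no claim of uniformity beyond that time.

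\end{document}
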